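\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Koszul diagonal subalgebras]{An arithmetic characterization for Koszul diagonal subalgebras of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be generated by a regular sequence of $r$ forms of degree $d$.
Conca, Herzog, Trung and Valla showed that the algebra $K[(I^e)_{ed+c}]$ is defined by quadrics when $c \ge d/2$, which raised the question whether it is Koszul in this range.
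We determine exactly when it is Koszul in characteristic zero.
It is Koszul for every $r$ if $c \ge d$ or if $d-c$ divides $d$, and otherwise only up to an explicit threshold for $r$.
Four quintics give a negative answer to the question over every field.
The threshold comes from a quadratic Gr\"obner basis attached to an elimination ordering.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field.
A graded $K$-algebra $A=\bigoplus_{k \ge 0}A_k$ with $A_0=K$, commutative or not, is called {\em Koszul} if $\Tor_i^A(K,K)_k=0$ whenever $k \neq i$.
An algebra whose relations have a quadratic Gr\"obner basis is Koszul, and a Koszul algebra is defined by quadrics.
Our reference for these facts is \cite{PP}.

Let $S=K[x_1,\ldots,x_n]$, and let $I \subset S$ be generated by a regular sequence $f_1,\ldots,f_r$ of forms of degree $d \ge 1$, where $r \ge 2$.
For integers $c,e \ge 1$, put
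$$
A(c,e)=K[(I^e)_{ed+c}]=\bigoplus_{k \ge 0}(I^{ek})_{k(ed+c)} .
$$
This is a {\em diagonal subalgebra} of the Rees algebra of $I$, and a homogeneous coordinate ring of the blow-up of $\PP^{n-1}$ along $I$.
Conca, Herzog, Trung and Valla \cite[Section 6]{CHTV} proved the following:
\begin{itemize}
\item[(a)] If $c \ge d/2$, then $A(c,e)$ is defined by quadrics.
\item[(b)] If $c \ge d(r-1)/r$, then $A(c,e)$ is Koszul.
\end{itemize}
The question whether $A(c,e)$ is Koszul for all $c \ge d/2$ goes back to their paper; see \cite{CC, Kumar}.
The two bounds agree for $r=2$.
Beyond this, an affirmative answer has been obtained in the following cases:
\begin{enumerate}
\item $I=(x_1^2,x_2^2,x_3^2)$ and $c=e=1$, the pinched Veronese ring \cite{Cav};
\item three arbitrary quadrics in three variables and $c=e=1$ \cite{CC};
\item $r=3$ and arbitrary $n,d,e$ \cite{Kumar}.
\end{enumerate}
To our knowledge, the range between (a) and (b) has remained open for $r \ge 4$, even for quadrics.

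We settle the question, and in characteristic zero we find all the cases in which $A(c,e)$ is Koszul.
By (b), only $c<d$ is of interest.
In this case we write
\begin{equation}\label{numbers}
\eps=d-c, \qquad c=q\eps+\rho \quad (0 \le \rho<\eps),
\end{equation}
and, if $\rho>0$,
\begin{equation}\label{numbers2}
u=\lceil \eps/\rho \rceil \ge 2, \qquad h=qu+1 .
\end{equation}
Then $A(c,e)$ is Koszul if and only if $\rho=0$ or $r \le h$.
For comparison, the bound (b) says $r \le q+1$.
If $d=2$ and $c=1$, then $\rho=0$, so that $K[I_3]$ is Koszul for any number of quadrics.
If $d=5$ and $c=3$, then $h=3$, so that $K[I_8]$ is quadratic but not Koszul for any regular sequence of four quintics.

The order on generators in Lemma \ref{ordering} follows the method of Ohsugi and Hibi \cite{OH} for subalgebras of Veronese rings generated by multichains.
They list the variables in a strong perfect elimination ordering and compare generators by their exponent vectors along this list.
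A factorization which is not the smallest one can then be improved by an exchange between two of its factors, and this gives a quadratic Gr\"obner basis.
The method cannot be applied to $A(c,e)$ as it stands, since the toric ideal of the pinched Veronese ring has no quadratic Gr\"obner basis (see \cite{Cav}).
We use their comparison of generators in an algebra in which the equations are replaced by exterior variables of degree $\eps$, and these variables are eliminated first.
The number $h$ is the least exterior degree in which the resulting factorization can fail to exist.

Two further tools are adapted from earlier work.
The resolution of $A(c,e)$ that we use is a variant of the approximation complexes of \cite{HSV}.
The passage from the fibers of a family over $\PP^{r-1}$ to global sections combines the induction on shifted modules of \cite{CHTV} with kernel bundles, which are used to prove the Koszul property in, e.g., \cite{KT, Pol}.

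The paper has two sections.
Section 1 contains the characterization (Theorem \ref{main}), and shows that its negative part holds over every field (Proposition \ref{anyfield}).
In Section 2, the same method determines the Koszul Veronese subrings of a complete intersection of forms of one degree (Theorem \ref{veronese}).
We then discuss toric examples, and show that the positive part of Theorem \ref{main} fails in characteristic two (Example \ref{char2}).

\section{An arithmetic characterization}

Until Theorem \ref{main}, we assume $0<c<d$ and use the notation \eqref{numbers} and \eqref{numbers2}.
We begin with three lemmas.

Let $V$ be a vector space with basis $z_1,\ldots,z_s$.
Define a subalgebra $F=\bigoplus_{j \ge 0}F_j$ of $S \otimes \bigwedge V$, graded by $j$, by
\begin{equation}\label{F}
F_j=\bigoplus_{p=0}^{qj} S_{jc-p\eps} \otimes \textstyle\bigwedge^p V .
\end{equation}
For $s=0$ this is a Veronese ring, and the next lemma is classical \cite{BM, ERT}.

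\begin{Lemma}\label{ordering}
The algebra $F$ is generated by $F_1$, and its ideal of relations in the tensor algebra of $F_1$ has a quadratic Gr\"obner basis.
In particular, $F$ is Koszul.
\end{Lemma}

\begin{proof}
The algebra $F$ has a basis of monomials $z_Ux^\alpha$, where $U \subset \{1,\ldots,s\}$.
We call $|U|$ the {\em weight} of the monomial, and we call the monomials in $F_1$ {\em generators}.
List the variables as
$$
z_1,\ldots,z_s,\ x_1,\ldots,x_n .
$$
As in \cite{OH}, write $a \prec b$ for generators $a$ and $b$ if the first nonzero entry of the exponent vector of $a$ minus that of $b$ is positive.
Words in the generators are compared first by length and then lexicographically.

Let $m \in F_j$ be a monomial of weight $p$, where $j \ge 1$, and let $p'=\min\{p,q\}$.
The {\em head} of $m$ is the product of the first $p'$ variables $z_i$ of $m$ and the first $c-p'\eps$ variables $x_i$ of $m$, counted with multiplicity.
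It exists, because the degree $jc-p\eps$ of $m$ in the $x_i$ is at least $c-p\eps$ if $p \le q$, and at least $j\rho \ge c-q\eps$ if $q<p \le qj$.
The head is the smallest generator dividing $m$.
The remaining factor has weight $p-p' \le q(j-1)$, so it lies in $F_{j-1}$.
By removing heads repeatedly we obtain a word with product $\pm m$, and it is the smallest such word.
We call the words obtained in this way {\em greedy}.

Thus $F_1$ generates $F$, and the products of the greedy words form a basis of $F$.
The product of any other word is either zero or, up to sign, the product of a smaller word.
Hence the initial ideal of the ideal of relations is spanned by the words which are not greedy.
It remains to show that a word $a_1 \cdots a_j$ is greedy as soon as every $a_ta_{t+1}$ is greedy.

Suppose that every $a_ta_{t+1}$ is greedy. Then, for each $t$:
\begin{itemize}
\item[(1)] $a_t$ has weight $q$, or $a_{t+1}$ has weight $0$;
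\item[(2)] each $z_i$ in $a_t$ comes strictly before each $z_{i'}$ in $a_{t+1}$;
\item[(3)] no $x_i$ in $a_t$ comes after an $x_{i'}$ in $a_{t+1}$.
\end{itemize}
By (1), the weights are weakly decreasing.
Therefore the factors involving some $z_i$ form an initial segment of the word, and those involving some $x_i$ form a final segment.
It follows that (2) and (3) hold for all pairs $a_t,a_{t'}$ with $t<t'$.
So the product $m$ of the word is nonzero.
By (1), the weight of $a_1$ is the minimum of $q$ and the weight of $m$, and hence $a_1$ is the head of $m$.
By induction on $j$, the word is greedy.
The last assertion is Priddy's theorem \cite{Priddy}; see also \cite[Chapter 4]{PP}.
\end{proof}

Let $\PP=\PP^{r-1}={\rm Proj}\, K[y_1,\ldots,y_r]$.
A coherent sheaf $\cG$ on $\PP$ is {\em $a$-regular} if $H^i(\cG(a-i))=0$ for all $i>0$.
We use the following facts from \cite[Section 1.8]{Laz}.
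An $a$-regular sheaf is $(a+1)$-regular.
A $0$-regular sheaf is globally generated and has no higher cohomology.
The tensor product of an $a$-regular vector bundle and a $b$-regular vector bundle is $(a+b)$-regular.

Suppose that $\GL(V)$ acts rationally on a graded algebra $B$ with $B_0=K$ and finite-dimensional components, by graded automorphisms.
If $\cV$ is a vector bundle on $\PP$ of rank $\dim V$, then the transition functions of $\cV$ glue copies of $B \otimes \cO$ to a sheaf of graded algebras $\cB$.
We call it the sheaf {\em associated with} $B$ and $\cV$.

\begin{Lemma}\label{family}
Let ${\rm char}\, K=0$ and $e \ge 1$.
Suppose that $B$ is Koszul and that every $\cB_j$ is $0$-regular.
Then the algebra $\Gamma=\bigoplus_{j \ge 0}H^0(\cB_j(ej))$ is Koszul.
\end{Lemma}

\begin{proof}
Let $\cdots \to C_2 \otimes B \to C_1 \otimes B \to B \to K \to 0$ be the Koszul resolution, where $C_t \subset B_1^{\otimes t}$.
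It is $\GL(V)$-equivariant.
Since ${\rm char}\, K=0$, the representation $C_t$ is a direct summand of $B_1^{\otimes t}$.
Hence the associated bundle $\cC_t$ is a direct summand of $\cB_1^{\otimes t}$, and so it is $0$-regular.
For each $j \ge 1$ we have an exact sequence of vector bundles
\begin{equation}\label{koszulcomplex}
0 \to \cC_j \to \cC_{j-1} \otimes \cB_1 \to \cdots \to \cC_1 \otimes \cB_{j-1} \to \cB_j \to 0 .
\end{equation}

For a vector bundle $\cG$, consider the right $\Gamma$-module
$$
M(\cG)=\bigoplus_{j \ge 0}H^0(\cG \otimes \cB_j(ej)).
$$
Let $\cH$ be a $1$-regular vector bundle.
Then $\cH_t=\cH \otimes \cC_t(et)$ is $0$-regular for $t \ge 1$.
After tensoring \eqref{koszulcomplex} with $\cH(ej)$, the terms other than the last are the bundles $\cH_t \otimes \cB_{j-t}(e(j-t))$, which are $0$-regular.
Taking global sections therefore preserves exactness, and we get an exact sequence of graded $\Gamma$-modules
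\begin{equation}\label{modules}
\cdots \to M(\cH_2)(-2) \to M(\cH_1)(-1) \to M(\cH)_{\ge 1} \to 0 .
\end{equation}

We claim that $\Tor_i^\Gamma(M(\cG),K)_j=0$ for $j>i$ and for every $0$-regular vector bundle $\cG$.
Let $\cH$ be the kernel of the surjection $H^0(\cG) \otimes \cO \to \cG$.
It is a vector bundle with $H^0(\cH)=H^1(\cH)=0$.
For $i \ge 2$, the group $H^i(\cH(1-i))$ vanishes because $H^{i-1}(\cG(1-i))$ and $H^i(\cO(1-i))$ do.
Thus $\cH$ is $1$-regular, and hence $H^1(\cH \otimes \cB_j(ej))=0$ for all $j \ge 0$.
This gives an exact sequence
$$
0 \to M(\cH) \to H^0(\cG) \otimes \Gamma \to M(\cG) \to 0
$$
with $M(\cH)=M(\cH)_{\ge 1}$, which proves the claim for $i=0$.
For $i \ge 1$, the space $\Tor_i^\Gamma(M(\cG),K)$ embeds in $\Tor_{i-1}^\Gamma(M(\cH),K)$.
By \eqref{modules}, the latter vanishes in degree $j$ provided that
$$
\Tor_{i-t}^\Gamma(M(\cH_t),K)_{j-t}=0 \qquad (1 \le t \le i).
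$$
For $j>i$ this holds by induction on $i$, and the claim follows.

Finally, take $\cH=\cO$ in \eqref{modules}.
The claim shows that, for $i \ge 1$, the space $\Tor_i^\Gamma(K,K)=\Tor_{i-1}^\Gamma(\Gamma_{\ge 1},K)$ vanishes in all degrees $j>i$.
Hence $\Gamma$ is Koszul.
\end{proof}

Let $D=\bigoplus_{j,p \ge 0}D_{j,p}$ be a bigraded algebra with finite-dimensional components such that
\begin{equation}\label{support}
D_{0,0}=K, \qquad D_{j,p}=0 \ \text{ if } \ p\eps>jc .
\end{equation}
We regard $p$ as the homological degree and $k=j+p$ as the internal degree.
Suppose that $D$ is a differential graded algebra with a differential $\partial : D_{j,p} \to D_{j+1,p-1}$.
We say that $D$ {\em resolves} a graded algebra $A$ if its homology is concentrated in $p=0$ and is isomorphic to $A$.
Put
$$
T_i(j,p)=\Tor_i^D(K,K)_{j,p},
$$
where $\Tor$ is computed over the bigraded algebra $D$, disregarding $\partial$.

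The normalized bar complex of $D$ is a double complex, and it is finite-dimensional in each internal degree $k$.
By the K\"unneth formula, its homology with respect to $\partial$ is the normalized bar complex of $A$.
Taking homology in the other direction first, we get for each $k$ a spectral sequence
\begin{equation}\label{ss}
E^1_{i,p}=T_i(k-p,p) \ \Longrightarrow \ \Tor^A_{i+p}(K,K)_k,
\qquad d^t : E^t_{i,p} \to E^t_{i+t-1,p-t}.
\end{equation}
The terms with $i=0$ vanish unless $k=p=0$.

\begin{Lemma}\label{threshold}
Suppose that $D$ satisfies \eqref{support} and resolves $A$.
Suppose also that the subalgebra $D^\flat=\bigoplus_{p \le qj}D_{j,p}$, graded by $j$, is Koszul.
\begin{itemize}
\item[{\rm (i)}]
If $\rho=0$, or if $\rho>0$ and $D_{j,p}=0$ for all $p \ge h$, then $A$ is Koszul.
\item[{\rm (ii)}]
If $\rho>0$, then $\Tor_i^A(K,K)_k=0$ for $i \le h$ and $k \neq i$, and
$$
\Tor_{h+1}^A(K,K)_{h+u} \cong D_{u,h}.
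$$
\end{itemize}
\end{Lemma}

\begin{proof}
If $D_{j,p} \neq 0$ and $p>qj$, then $j\rho=jc-jq\eps \ge (p-qj)\eps \ge \eps$.
Hence
\begin{equation}\label{gap}
D_{j,p} \neq 0, \ p>qj \quad \Longrightarrow \quad \rho>0, \ j \ge u, \ p \ge h .
\end{equation}

(i) By \eqref{gap}, we have $D=D^\flat$.
So $T_i(j,p)=0$ for $i \neq j$, and every nonzero term $E^1_{i,p}$ in \eqref{ss} has $i+p=k$.

(ii) By \eqref{gap}, the bar complexes of $D$ and $D^\flat$ agree for $p<h$.
Thus a nonzero term $E^1_{i,p}$ with $p<h$ has $i+p=k$.
This proves the first assertion.

Now let $k=h+u$, and recall that $u \ge 2$.
All terms with $i+p=h$ vanish, and the only term with $i+p=h+1$ which can be nonzero is $E^1_{1,h}=T_1(u,h)$.
This is the quotient of $D_{u,h}$ by the products of elements from components $D_{j,p}$ with $0<j<u$.
By \eqref{gap}, these components lie in $D^\flat$.
Since $h>qu$, no nonzero product of this kind lies in $D_{u,h}$.
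Hence $E^1_{1,h}=D_{u,h}$.
All differentials leaving this term have zero target.
The only differential which can enter it starts at $E^1_{1,h+1}$, a quotient of $D_{u-1,h+1}$, and this is zero by \eqref{gap}.
Therefore $E^\infty_{1,h}=D_{u,h}$.
\end{proof}

Next we construct, over any field, an algebra $D$ which resolves $A(c,e)$.
Let $W$ be a vector space with basis $w_1,\ldots,w_r$.
Let $\cQ=\Omega_\PP(1)$ be the kernel of the map $W \otimes \cO \to \cO(1)$ given by $w_i \mapsto y_i$.
By Bott's formula, $(\bigwedge^p \cQ)(m)=\Omega_\PP^p(p+m)$ is $0$-regular for $m \ge 1$, and the dimension of its space of sections does not depend on $K$.
This space of sections is
$$
Z_p(m)=\ker \left( \textstyle\bigwedge^p W \otimes K[y]_m \to \bigwedge^{p-1}W \otimes K[y]_{m+1} \right),
$$
the space of Koszul cycles of $y_1,\ldots,y_r$ with coefficients of degree $m$.

The assignment $w_i \mapsto f_i$ defines a map $\cQ \to S_d \otimes \cO$, and hence a Koszul differential on $S \otimes \bigwedge \cQ$.
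For each $k \ge 1$ we obtain a complex of vector bundles whose $p$th term is
\begin{equation}\label{sheafres}
S_{kc-pd} \otimes (\textstyle\bigwedge^p \cQ)(ek).
\end{equation}
Its fiber at a point of $\PP$ is the component of degree $kc$ of the Koszul complex on $r-1$ linearly independent combinations of $f_1,\ldots,f_r$, taken over the residue field.
These combinations form a regular sequence.
So all fibers of the complex, and therefore the complex itself, are exact in positive homological degrees.
The bundles \eqref{sheafres} have no higher cohomology, so the complex of global sections is also exact in positive homological degrees.

Put $j=k-p$ and $\cV=\cQ(e)$.
Since $kc-pd=jc-p\eps$, the global sections form a differential graded algebra $D$ with
\begin{equation}\label{D}
\begin{aligned}
D_{j,p}&=S_{jc-p\eps} \otimes H^0\big( (\textstyle\bigwedge^p \cV)(ej) \big)\\
&=S_{jc-p\eps} \otimes Z_p(e(j+p)),
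\end{aligned}
\end{equation}
and $D$ satisfies \eqref{support}.
The module of Koszul $1$-cycles is generated by the elements $y_aw_b-y_bw_a$.
Hence, in internal degree $k$, the zeroth homology of $D$ is the component of bidegree $(kc,ke)$ of
\begin{equation}\label{rees}
S[y_1,\ldots,y_r]/(y_af_b-y_bf_a : 1 \le a<b \le r).
\end{equation}
Since $f_1,\ldots,f_r$ is a regular sequence, \eqref{rees} is the Rees algebra of $I$.
Thus $D$ resolves $A(c,e)$.

We can now prove the main result, in which $c \ge 1$ is arbitrary.

\begin{Theorem}\label{main}
Let ${\rm char}\, K=0$, and let $I \subset S$ be generated by a regular sequence of $r \ge 2$ forms of degree $d$.
For an integer $c \ge 1$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] Either $c \ge d$, or $c<d$ and $\rho=0$, or $c<d$, $\rho>0$ and $r \le h$;
\item[{\rm (ii)}] $A(c,e)$ is Koszul for some $e \ge 1$;
\item[{\rm (iii)}] $A(c,e)$ is Koszul for all $e \ge 1$.
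\end{itemize}
If {\rm (i)} fails and $A=A(c,e)$, then $\Tor_i^A(K,K)$ is concentrated in degree $i$ for all $i \le h$, whereas
$$
\Tor_{h+1}^A(K,K)_{h+u} \cong S_{u\rho-\eps} \otimes H^0\big( \PP^{r-1}, \Omega^h(h+e(h+u)) \big) \neq 0 .
$$
\end{Theorem}

\begin{proof}
If $c \ge d$, then (iii) holds by the result (b) of \cite{CHTV} quoted in the Introduction.
So assume $c<d$, fix $e \ge 1$, and let $D$ be as in \eqref{D}.

Let $F$ be the algebra \eqref{F} with $\dim V=r-1$.
It is Koszul by Lemma \ref{ordering}, and $\GL(V)$ acts on it.
The sheaf $\cB$ associated with $F$ and $\cV$ has components
$$
\cB_j=\bigoplus_{p=0}^{qj}S_{jc-p\eps} \otimes \textstyle\bigwedge^p \cV .
$$
They are $0$-regular, because $\bigwedge^p \cV=\Omega_\PP^p(p+ep)$ is $0$-regular for every $p \ge 0$.
By \eqref{D}, we have $D^\flat=\bigoplus_j H^0(\cB_j(ej))$.
Hence $D^\flat$ is Koszul by Lemma \ref{family}, and Lemma \ref{threshold} applies.

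{\bf (i) $\Longrightarrow$ (iii)}
The bundle $\cV$ has rank $r-1$, so $D_{j,p}=0$ for $p \ge r$.
If $\rho=0$, or if $\rho>0$ and $r \le h$, then $A(c,e)$ is Koszul by Lemma \ref{threshold} (i).

{\bf (iii) $\Longrightarrow$ (ii)}
This is obvious.

{\bf (ii) $\Longrightarrow$ (i)}
Suppose that $\rho>0$ and $r>h$.
We have $uc-h\eps=u\rho-\eps \ge 0$.
Since $h \le r-1$, the bundle $\Omega_\PP^h(h+e(h+u))$ is nonzero, and it is globally generated.
Thus $D_{u,h} \neq 0$.
Lemma \ref{threshold} (ii) now gives the last statement of the theorem.
As $h+u>h+1$, the algebra $A(c,e)$ is not Koszul.
\end{proof}

The characteristic was used only in Lemma \ref{family}.
The negative part of the theorem does not depend on it.

\begin{Proposition}\label{anyfield}
Let $K$ be any field, and suppose that $c<d$, $\rho>0$ and $r>h$.
Then $A=A(c,e)$ satisfies $\Tor_{h+1}^A(K,K)_{h+u} \neq 0$ for every $e \ge 1$.
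In particular, $A$ is not Koszul.
\end{Proposition}

\begin{proof}
We may assume that $K$ is algebraically closed of positive characteristic.
Let $\mathfrak o$ be its ring of Witt vectors, a discrete valuation ring whose fraction field $L$ has characteristic zero.
Lift $f_1,\ldots,f_r$ to forms $g_1,\ldots,g_r \in {\mathfrak o}[x_1,\ldots,x_n]$ of degree $d$.
The Hilbert function of $L[x_1,\ldots,x_n]/(g_1,\ldots,g_r)$ is bounded above by that of $S/I$.
Hence $g_1,\ldots,g_r$ is a regular sequence over $L$.

Form the algebra \eqref{rees} over $\mathfrak o$ with the $g_i$ in place of the $f_i$, and let $\widetilde A$ be the sum of its components of bidegree $(kc,ke)$, $k \ge 0$.
Then $\widetilde A \otimes K=A$, and $\widetilde A \otimes L$ is the corresponding algebra for $g_1,\ldots,g_r$.
By the resolution \eqref{D}, these two algebras have the same Hilbert function.
So each $\widetilde A_k$ is a free $\mathfrak o$-module, and each graded component of the bar complex of $\widetilde A$ is a complex of finite free $\mathfrak o$-modules.
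The homology of such a complex over $K$ has at least the dimension of its homology over $L$.
The assertion follows from Theorem \ref{main} over $L$.
\end{proof}

\section{Veronese subrings and toric rings}

This section contains a second application of the lemmas, followed by examples.
For a graded algebra $R$, let $R^{(c)}=\bigoplus_{k \ge 0} R_{kc}$ be its $c$th Veronese subring.
If $R$ is a complete intersection of forms of degree $d$, then Backelin's theorem on rates \cite{Bac} shows that $R^{(c)}$ is Koszul for $c \ge d-1$.
The next theorem decides all the remaining cases.

\begin{Theorem}\label{veronese}
Let $K$ be any field, and let $R=S/(f_1,\ldots,f_s)$, where $f_1,\ldots,f_s$ is a regular sequence of forms of degree $d$.
For $0<c<d$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] Either $\rho=0$, or $\rho>0$ and $s<h$;
\item[{\rm (ii)}] $R^{(c)}$ is Koszul.
\end{itemize}
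\end{Theorem}

\begin{proof}
Let $S \otimes \bigwedge V$ be the Koszul complex on $f_1,\ldots,f_s$.
Its components whose degree is divisible by $c$ form a differential graded algebra $D$ which resolves $R^{(c)}$, with
$D_{j,p}=S_{jc-p\eps} \otimes \bigwedge^p V$.
Here $D^\flat$ is the algebra \eqref{F}, so it is Koszul by Lemma \ref{ordering}.
If (i) holds, then (ii) follows from Lemma \ref{threshold} (i).
If $\rho>0$ and $s \ge h$, then $D_{u,h}=S_{u\rho-\eps} \otimes \bigwedge^h V$ is nonzero, and Lemma \ref{threshold} (ii) shows that $R^{(c)}$ is not Koszul.
\end{proof}

\begin{Example}
Let ${\rm char}\, K=0$, $r=n$, $f_i=x_i^d$ and $e=1$.
Then $A=A(c,1)$ is the toric ring generated by the monomials of degree $d+c$ in which some exponent is at least $d$.
\begin{enumerate}
\item
For $d=2$ and $c=1$, Theorem \ref{main} shows that $K[x_a^2x_b : 1 \le a,b \le n]$ is Koszul for every $n$.
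The case $n=3$ is the theorem of Caviglia \cite{Cav}.
\item
For $d=5$, $c=3$ and $n=4$, the ring $A$ has $80$ generators and is defined by quadrics.
Here $q=\rho=1$, $u=2$ and $h=3$, so that
$$
\Tor_4^A(K,K)_5 \cong H^0(\PP^3,\Omega^3(8))=H^0(\PP^3,\cO(4))
$$
has dimension $35$.
\item
More generally, let $c \ge 3$, $d=2c-1$ and $n=c+1$.
Then $h=c$.
The minimal free resolution of $K$ over $A$ is linear up to homological degree $c$, and not in homological degree $c+1$.
Commutative algebras with arbitrarily late failure of linearity were first constructed by Roos \cite{Roos}.
\end{enumerate}
\end{Example}

\begin{Example}
Let ${\rm char}\, K=0$, and fix $d$.
The condition $\rho=0$ means that $\eps$ divides $d$.
So the question in the Introduction has an affirmative answer for all $n$, $r$, $e$ and $c \ge d/2$ if and only if every positive integer $\eps \le d/2$ divides $d$.
This happens exactly for
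$$
d=1,\ 2,\ 3,\ 4,\ 6 .
$$
Indeed, if $d \ge 5$ has this property and $m=\lfloor d/2 \rfloor$, then $m(m-1)$ divides $d$, which forces $d=6$.
\end{Example}

\begin{Example}\label{char2}
Let ${\rm char}\, K=2$, $d=2c$, $e=1$ and $r \ge 6$.
Then $\rho=0$, but we show that $A=A(c,1)$ satisfies $\Tor_3^A(K,K)_4 \neq 0$.

We use \eqref{ss} with $k=4$.
By \eqref{D}, we have $D_{j,p}=S_{(j-p)c} \otimes Z_p(j+p)$.
Since $D_{1,2}=0$, the term $E^1_{1,2}=T_1(2,2)$ is the cokernel of the product
$$
Z_1(2) \otimes Z_1(2) \to Z_2(4).
$$
For $\omega \in Z_2(4)$, let $\varphi(\omega)$ be the sum, over $1 \le a<b \le 6$, of the coefficients of $(y_1 \cdots y_6/y_ay_b)\, w_a \wedge w_b$ in $\omega$.
Use the $\ZZ^r$-grading in which both $y_a$ and $w_a$ have the $a$th unit vector as degree.
A product of two homogeneous elements of $Z_1(2)$ can contribute to $\varphi$ only if their degrees correspond to complementary triples $U,U' \subset \{1,\ldots,6\}$.
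With $y_U=\prod_{a \in U}y_a$, such elements have the form
$$
\sum_{a \in U}\alpha_a \frac{y_U}{y_a}\, w_a, \qquad \sum_{b \in U'}\beta_b \frac{y_{U'}}{y_b}\, w_b,
\qquad \text{where } \sum_a \alpha_a=\sum_b \beta_b=0 .
$$
Signs play no role in characteristic two, so $\varphi$ takes the value $(\sum_a \alpha_a)(\sum_b \beta_b)=0$ on their product.
On the other hand, $\varphi$ takes the value $1$ on the cycle
$$
y_4y_5y_6\,(y_1\, w_2 \wedge w_3-y_2\, w_1 \wedge w_3+y_3\, w_1 \wedge w_2).
$$
Hence $E^1_{1,2} \neq 0$.

No nonzero differential enters this term, because $D_{1,3}=0$.
The differentials leaving it have targets which are subquotients of $T_1(3,1)$ and $T_2(4,0)$.
The first space is zero since $D_{3,1}=D_{1,0}D_{2,1}$.
The second is zero since $\bigoplus_j D_{j,0}$, the Segre product of $S^{(c)}$ and $K[y_1,\ldots,y_r]$, is defined by quadrics.
Thus $E^\infty_{1,2} \neq 0$, as asserted.

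This shows that the hypothesis on the characteristic cannot be dropped from Theorem \ref{main}.
In positive characteristic, condition (i) of that theorem remains necessary by Proposition \ref{anyfield}, but we do not know the exact range in which $A(c,e)$ is Koszul.
\end{Example}

\end{document}
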